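\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\ep}{\varepsilon}
\newcommand{\uF}{\underline F}
\newcommand{\oF}{\overline F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}\\}

\begin{document}
\title[Disordered pinning of fractional Brownian fields]
{The Harris criterion for the pinning of fractional Brownian fields}
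\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the localization transition of the pinning model with partition function
\[
\bE\Big[\exp\Big(\sum_{x\in\{1,\dots,n\}^N}
\big(\beta\omega_x-\tfrac{\beta^2}{2}+h\big)\one_{\{|B(x)|\le1\}}\Big)\Big],
\]
where $B:\R^N\to\R^d$ is a fractional Brownian field with Hurst parameter $H$ and the $\omega_x$ are independent standard Gaussian variables. Suppose that $\alpha=1-Hd/N$ is positive. We prove the Harris criterion for all such $N,d,H$. When $\alpha<1/2$, weak disorder changes neither the critical point nor the critical exponent $1/\alpha$. When $\alpha>1/2$, any amount of disorder changes the critical behavior. If moreover $N+2H<3$, the critical point is shifted by an amount of order $\beta^{2\alpha/(2\alpha-1)}$ for $\alpha>1/2$, and by an amount whose logarithm is of order $-\beta^{-2}$ for $\alpha=1/2$. This settles the question of disorder relevance for fractional Brownian motion with $Hd<1$, including the shift in the marginal case, and gives a shift for a family of Gaussian surfaces. No renewal or Markov structure is used.
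\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Let $B=\{B(x);\,x\in\R^N\}$ be an $\R^d$-valued fractional Brownian field with Hurst parameter $H\in(0,1)$. Under $\bP$, its components are independent centered Gaussian fields with $B(0)=0$ and $\bE|B^i(x)-B^i(y)|^2=|x-y|^{2H}$. For $N=1$ this is fractional Brownian motion. Let $\omega=\{\omega_x;\,x\in\Z^N\}$ be independent standard Gaussian variables with law $\Pb$. For $\beta\ge0$, $h\in\R$ and a function $\varphi$ on $\Lambda_n:=\{1,\dots,n\}^N$, put
\begin{equation}\label{eq:Z}
\Psi_n(\varphi):=\exp\Big(\sum_{x\in\Lambda_n}\big(\beta\omega_x-\tfrac{\beta^2}2+h\big)\one_{\{|\varphi(x)|\le1\}}\Big),
\qquad Z_n(\beta,h):=\bE[\Psi_n(B)].
\end{equation}
A site with $|B(x)|\le1$ is called a \emph{contact}. When $h$ is large the field is pinned near zero and $\log Z_n$ grows like the volume. We ask whether a small amount of disorder alters the transition at which this starts to happen.

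A scaling argument suggests the answer. Set
\[
b:=Hd,\qquad a:=N-b,\qquad \alpha:=a/N,
\]
and assume that $a>0$, which is the condition for $B$ to have a local time. A cube of side $\ell$ in which the field approaches zero contains about $\ell^a$ contacts. For $\beta=0$, the reward pays for confining the field when $h\ell^a\approx1$, so the free energy should be of order $\ell^{-N}=h^{1/\alpha}$. On the other hand, two independent copies of $B$ have about $\sum_{0<|x|\le\ell}|x|^{-2b}$ common contacts. The disorder is felt when $\beta^2$ times this sum is of order one, and the sum is unbounded exactly when $\alpha\ge1/2$. Thus weak disorder should be irrelevant for $\alpha<1/2$ and relevant for $\alpha>1/2$. This is the criterion of Harris \cite{Ha}. Equating the two lengths predicts the size of the shift of the critical point, as in the work of Derrida, Hakim and Vannimenus \cite{DHV}.

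The rigorous results closest to this problem concern three families of models: (i) those whose contacts form a renewal process, where the picture is very complete, (ii) the one-dimensional Laplacian model, whose contacts form a Markov renewal process and for which Caravenna and Deuschel \cite{CD} proved a smoothing inequality, and (iii) the lattice free field, for which Giacomin and Lacoin \cite{GL} and Lacoin \cite{La} proved that disorder changes the critical behavior but does not move the critical point. In case (i), writing $F$ for the free energy and $h_c$ for the critical point, the works \cite{Al,AZ,BL,DGLT,GLT,GLT2,GT,To} give the following.

\begin{Theorem}\label{thm:renewal}
Replace the contacts in \eqref{eq:Z} by the points of a recurrent renewal process whose gaps equal $n$ with probability $\sim cn^{-1-\alpha}$, where $\alpha\in(0,1)$. Then $F(0,h)\asymp h^{1/\alpha}$ as $h\downarrow0$, and $F(\beta,h)\le C\beta^{-2}(h-h_c(\beta))_+^2$ for $\beta>0$. If $\alpha<1/2$ and $\beta$ is small, then $h_c(\beta)=0$ and $F(\beta,h)\asymp h^{1/\alpha}$. As $\beta\downarrow0$, one has $h_c(\beta)\asymp\beta^{2\alpha/(2\alpha-1)}$ if $\alpha>1/2$, and $-\log h_c(\beta)\asymp\beta^{-2}$ if $\alpha=1/2$.
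\end{Theorem}

All three families have a Markov structure, which fractional Brownian fields in general lack. Gaussian fields of this kind interacting with a point are a standard model of a tethered manifold near an impurity; without disorder they were studied by renormalization in \cite{DDG,MS}. The method of Caravenna, Sun and Zygouras \cite{CSZ} needs no Markov property, but it describes limits in which $\beta\to0$ with the size of the system, and does not by itself locate the critical point. To our knowledge, the criterion has remained open for fractional Brownian motion with $H\ne1/2$ and for the fields with $N\ge2$.

We prove the statements of Theorem \ref{thm:renewal} on exponents and irrelevance for all $N,d,H$ with $a>0$, and those on the shift when $N+2H<3$. The main obstacle concerns the shift. The coarse graining of \cite{GLT,GLT2,BL} sums over the blocks visited by the polymer, and the sum converges because a renewal process pays $n^{-1-\alpha}$ for a gap of length $n$. We replace this by an inequality, Proposition \ref{prop:tree}, which says that a small reward for every cube of every scale containing a well-visited block is outweighed by a fixed penalty per block. It is proved by revealing the field one scale at a time. The cubes where the field is still close to zero multiply like a supercritical branching process, unless the field is steep, and steepness decays from one scale to the next when $N+2H<3$.

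The other ingredients adapt known ideas: the replica coupling of Toninelli \cite{To}, the rare stretch argument of Giacomin and Toninelli \cite{GT}, the change of measure of \cite{DGLT,GLT}, and, for $\alpha=1/2$, the multilinear form of growing degree of Berger and Lacoin \cite{BL}, which refines \cite{GLT2}. Measuring the entropy of a set by its covering numbers at all scales goes back to Fr\"ohlich and Spencer \cite{FS}.

\subsection{Main results}
We work with the lower and upper free energies
\[
\uF(\beta,h):=\liminf_{n\to\infty}n^{-N}\E\log Z_n(\beta,h),\qquad
\oF(\beta,h):=\limsup_{n\to\infty}n^{-N}\E\log Z_n(\beta,h).
\]
Both are nondecreasing and $1$-Lipschitz in $h$. The expected number of contacts in $\Lambda_n$ is $o(n^N)$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
0\le\uF(0,h-\beta^2/2)\le\uF(\beta,h)\le\oF(\beta,h)\le\oF(0,h).
\end{equation}
Define $h_c(\beta):=\sup\{h:\uF(\beta,h)=0\}$. By \eqref{eq:jensen} and part (i) below, $0\le h_c(\beta)\le\beta^2/2$. By parts (i) and (iii), using $\oF$ would give the same critical point. Throughout the paper, $c$ and $C$ are positive constants which depend only on $N,d,H$, unless a subscript says otherwise, and may change from line to line.

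\begin{Theorem}\label{thm:main}
Suppose that $Hd<N$. There exists $\beta_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For $h\in[0,1]$, we have $ch^{1/\alpha}\le\uF(0,h)\le\oF(0,h)\le Ch^{1/\alpha}$.
\item[(ii)] If $\alpha<1/2$ and $\beta\le\beta_0$, then $h_c(\beta)=0$, and the bounds in {\rm(i)} hold for $\uF(\beta,h)$ and $\oF(\beta,h)$.
\item[(iii)] For every $\beta>0$ and $h\in\R$, we have $\oF(\beta,h)\le C\beta^{-2}(h-h_c(\beta))_+^2$.
\end{enumerate}
\end{Theorem}

For $\alpha>1/2$ the exponent in (i) is smaller than $2$, so (iii) shows that disorder changes it. The second result concerns the critical point.

\begin{Theorem}\label{thm:main2}
Suppose that $\alpha\ge1/2$ and $N+2H<3$, that is, $N=1$, or $N=2$ and $H<1/2$. Then $h_c(\beta)>0$ for every $\beta>0$. Moreover, for all sufficiently small $\beta>0$,
\begin{align*}
c\beta^{2\alpha/(2\alpha-1)}\le h_c(\beta)&\le C\beta^{2\alpha/(2\alpha-1)}&&\text{if }\alpha>1/2,\\
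\exp(-C\beta^{-2})\le h_c(\beta)&\le\exp(-c\beta^{-2})&&\text{if }\alpha=1/2.
\end{align*}
\end{Theorem}

Section \ref{sec:prelim} collects the facts we need about $B$. Theorems \ref{thm:main} and \ref{thm:main2} are proved in Sections \ref{sec:main} and \ref{sec:main2}, up to several lemmas which are deferred to Section \ref{sec:tech}.

\begin{Remark}{\rm
The upper bounds in Theorem \ref{thm:main2} hold for all $N$ and $H$. The condition $N+2H<3$ is needed for Lemma \ref{lem:zoom}, and we do not claim a shift when it fails. We also do not prove that $\uF=\oF$; all our estimates apply to both.}
\end{Remark}

\section{Preliminaries}\label{sec:prelim}
\subsection{Decomposition into scales}
Fix an integer $M\ge5$. If $N+2H<3$ we take the one given by Lemma \ref{lem:zoom}, and otherwise $M=5$. Let $\psi\ge0$ be a nonzero smooth radial function supported in $\{|x|<1/2\}$, and let $W$ be an $\R^d$-valued white noise on $\R^N\times(0,\infty)$. For $j\in\Z$, put
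\[
\phi_j(x):=\int_{\{M^{j-1}<r\le M^j\}}r^{H-\frac{N+1}2}\psi\Big(\frac{x-s}r\Big)W(ds,dr),
\]
\[
X_j:=\sum_{i\le j}\phi_i,\qquad Y_j:=\sum_{i>j}(\phi_i-\phi_i(0)).
\]
The field $X_j-X_j(0)+Y_j$ does not depend on $j$. The increments of its components have variance
$2\int_0^\infty r^{2H-1}\big(\psi*\psi(0)-\psi*\psi((x-y)/r)\big)dr$, which is a finite multiple of $|x-y|^{2H}$. Normalizing $\psi$, we may thus assume that
\begin{equation}\label{eq:dec}
B=X_j-X_j(0)+Y_j.
\end{equation}
For a smooth function $y$ and $w>0$, write $\|y\|_w:=\sum_{l=0}^{N+1}w^{l-H}\sup_{[0,w]^N}|\nabla^ly|$, with Euclidean norms on tensors. We will use the following properties.

\smallskip\noindent\textbf{(P1)} The fields $\phi_j$ are independent, smooth and stationary, with nonnegative covariances. The field $X_j$ is continuous, and $(\phi_j,X_j)$ has the law of $M^{jH}(\phi_0,X_0)(M^{-j}\cdot)$. We write $\sigma^2M^{2jH}$ for the variance of $X_j^1(x)$.

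\smallskip\noindent\textbf{(P2)} The restrictions of $(\phi_i)_{i\le j}$ to sets at mutual distances at least $M^j$ are independent, because they use disjoint parts of $W$. In particular, the variables $X_0(x)$, $x\in\Z^N$, are independent.

\smallskip\noindent\textbf{(P3)} Each of the variables $\|\phi_j\|_{M^j}$, $M^{-jH}\sup_{[0,M^j]^N}|X_j|$ and, for $i\ge j$, $M^{(i-j)(1-H)}\|Y_i\|_{M^j}$ satisfies $\bE e^{c\xi^2}\le C$ when substituted for $\xi$. For the first two this is Fernique's theorem and scaling. For the third, sum over $l>i$ the bound $\|\phi_l-\phi_l(0)\|_{M^j}\le CM^{-(l-j)(1-H)}\|\phi_l\|_{M^l}$.

\subsection{Gaussian inequalities}
By \cite{Ta}, $\bP(\sup_{[0,1]^N}|B|\le\ep)\ge\exp(-C\ep^{-N/H})$ for $\ep\in(0,1]$. By Anderson's inequality \cite{An}, adding an independent field to a centered Gaussian field cannot increase the probability of a symmetric convex set. Hence, by scaling and \eqref{eq:dec},
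\begin{equation}\label{eq:ball}
\bP\Big(\sup_{[0,n]^N}|Y_j|\le\ell^H\Big)\ge\exp\big(-C(n/\ell)^N\big),\qquad j\in\Z,\quad0<\ell\le n.
\end{equation}
We also use the Gaussian correlation inequality of Royen \cite{Ro}: for a centered Gaussian measure, the probability of an intersection of closed symmetric convex sets is at least the product of their probabilities.

\subsection{Local nondeterminism}
For a finite set $S$ and $x\notin S\cup\{0\}$,
\begin{equation}\label{eq:LND}
\begin{aligned}
\Var[B^1(x)\mid B^1(y),\,y\in S]&\ge c\dist(x,S\cup\{0\})^{2H},\\
\Var[X_j^1(x)\mid X_j^1(y),\,y\in S]&\ge c\min\{\dist(x,S),M^j\}^{2H}.
\end{aligned}
\end{equation}
The first bound is due to Pitt \cite{Pi}. Both follow from (P2): if $M^i$ is the largest power of $M$ not exceeding the length on the right, then $X_i(x)$ is a summand of the variable on the left which is independent of the other summands and of the conditioning variables. The second bound also holds for $x=0\notin S$, by stationarity.

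Conditioning successively, we get for distinct $x_1,\dots,x_k\in\Lambda_n$,
\begin{equation}\label{eq:kB}
\bP(|B(x_i)|\le1,\ 1\le i\le k)\le\prod_{i=1}^kC\dist(x_i,\{0,x_1,\dots,x_{i-1}\})^{-b}.
\end{equation}
Similarly, let $\ell=M^j$ with $j\ge1$, let $y$ be a deterministic function, and put
\[
A^y:=\{x\in\Lambda_\ell:|X_j(x)+y(x)|\le1\}.
\]
Then, for distinct points of $\Lambda_\ell$,
\begin{equation}\label{eq:kX}
\bP(x_1,\dots,x_k\in A^y)\le C^k\ell^{-b}\prod_{i=2}^k\dist(x_i,\{x_1,\dots,x_{i-1}\})^{-b}.
\end{equation}
This implies a bound of the form \eqref{eq:kB}. For $\gamma>0$ and $r\ge1$, set
\[
R_\gamma(r):=\sum_{1\le m\le r}m^{N-1-\gamma}.
\]
Since $R_b(\ell)\le C\ell^a$, Lemma \ref{lem:exp} provides $c_1>0$ such that
\begin{equation}\label{eq:expA}
\bE\exp(c_1\ell^{-a}|A^y|)\le C\qquad\text{for all }j\ge1\text{ and all }y.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
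The theorem reduces to two statements.

\smallskip\noindent\textbf{(A1)} There is $c_2>0$ such that, if $h\ge0$, $\ell\ge1$ and $\beta^2R_{2b}(\ell)\le c_2$, then
\[
\uF(\beta,h)\ge ch\ell^{-b}-C\ell^{-N}.
\]

\noindent\textbf{(A2)} If $\beta,\Delta>0$ and $\oF(\beta,h+\Delta)>C\Delta^2/\beta^2$, then $\uF(\beta,h)>0$.

\smallskip
Indeed, for small $h>0$ the upper bound in (i) follows from \eqref{eq:kB} and Lemma \ref{lem:exp} with $\ell=(c/h)^{1/a}$. For the other $h\in[0,1]$ it follows from $\oF(0,h)\le h$. By \eqref{eq:jensen} it extends to $\beta>0$. The condition on $\ell$ in (A1) always holds if $\beta=0$, and also if $\alpha<1/2$ and $\beta$ is small, because $R_{2b}$ is then bounded. Taking $\ell=(C'/h)^{1/a}$ with $C'$ large gives the lower bounds in (i) and (ii). Finally, $\uF(\beta,h_c(\beta))=0$ by continuity, so (A2) at $h=h_c(\beta)$ gives (iii).

\subsection{Proof of (A1)}
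We may assume that $\ell=M^j$ with $j\ge0$. Let $\mathcal N$ be the number of contacts in $\Lambda_n$. On the event in \eqref{eq:ball}, each site with $|x|\ge\ell$ is a contact with probability at least $c\ell^{-b}$ given $Y_j$, by \eqref{eq:dec} and (P2). Thus, for large $n$, we have $\bE[\mathcal N\mid Y_j]\ge2\rho n^N$ on this event, with $\rho=c\ell^{-b}$. Since $\mathcal N\le n^N$, the event $E:=\{\mathcal N\ge\rho n^N\}$ satisfies
\[
\bP(E)\ge\rho\exp(-C(n/\ell)^N).
\]
Let $\mathcal O$ be the number of common contacts in $\Lambda_n$ of two independent copies of $B$. Restrict the expectation in \eqref{eq:Z} to $E$, and apply Lemma \ref{lem:replica} to the law of the contacts under $\bP(\cdot\mid E)$. This gives
\[
\E\log Z_n(\beta,h)\ge h\rho n^N+e\log\bP(E)-\frac{e-1}2\log\bE^{\otimes2}e^{2\beta^2\mathcal O}.
\]
By \eqref{eq:kB}, Lemma \ref{lem:exp} applies to the common contacts with $\gamma=2b$. Hence the last logarithm is at most $\log2+(n/\ell)^N$ if $c_2$ is small, and (A1) follows.

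\subsection{Proof of (A2)}
Put $f:=\oF(\beta,h+\Delta)>0$. As in \cite{GT}, we make the field visit rare boxes in which the disorder imitates the parameter $h+\Delta$. The work consists in keeping it away from zero elsewhere at a logarithmic cost per box.

\step{I}
We define the rare boxes. Let $q\ge1$ be a fixed integer. Given $n$, put
\begin{equation}\label{eq:Zcirc}
j:=\lceil\log_Mn\rceil+2q,\qquad w:=M^j,\qquad Z_n^\circ(\beta,h):=\bE[\Psi_n(X_j)].
\end{equation}
By Lemma \ref{lem:compare}, we can choose $q$ so that $\E\log Z_n^\circ(\beta,h+\Delta)\ge\frac23fn^N$ for infinitely many $n$. By the Gaussian Poincar\'e inequality, $\log Z_n^\circ$ has variance at most $\beta^2n^N$. So, for large $n$ in this sequence, $\log Z_n^\circ(\beta,h+\Delta)\ge\frac12fn^N$ with probability at least $1/2$.

Replacing $h$ by $h+\Delta$ amounts to adding $\Delta/\beta$ to every $\omega_x$, $x\in\Lambda_n$. The density of this shift has second moment $\exp(\Delta^2n^N/\beta^2)$. By the Cauchy--Schwarz inequality,
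\begin{equation}\label{eq:rare}
\Pb\big(\log Z_n^\circ(\beta,h)\ge\tfrac12fn^N\big)\ge\pi_n:=\tfrac14\exp(-\Delta^2n^N/\beta^2).
\end{equation}
Call $x_0\in\Z^N$ \emph{favorable} if the event in \eqref{eq:rare} occurs for $\omega_{x_0+\cdot}$.

Let $R:=\sqrt N+4$ and $w':=\lceil2R\rceil w$. For $L=M^J$, a \emph{cell} is a cube $x+(0,L]^N$ with $x\in L\Z^N$. Its \emph{candidates} are the points of $w'\Z^N$ at distance at least $L/4$ from its complement. Choose the smallest such $L\ge M^2w'$ for which every cell has at least $1/\pi_n$ candidates. Then
\begin{equation}\label{eq:logL}
\log L\le C(\Delta^2\beta^{-2}n^N+\log w).
\end{equation}
Let $m\ge L$ and $k:=\lfloor m/L\rfloor$. In each of the $k^N$ cells contained in $(0,m]^N$, select the first favorable candidate in a fixed order, if there is one. Let $\mathcal X$ be the set of selected points and $\mathcal X_0:=\mathcal X\cup\{0\}$. Distinct candidates are favorable independently, so $\E|\mathcal X|\ge k^N/2$.

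We divide $\Lambda_m$ into three parts. The \emph{box sites} are those of $x_0+\Lambda_n$, $x_0\in\mathcal X$. The \emph{outer sites} are those with $\dist(x,\mathcal X_0)\ge Rw$. The remaining ones are the \emph{buffer sites}. In Steps II and III, $\omega$ is fixed.

\step{II}
We construct an event on which $B$ is controlled at the outer sites. For an outer site $x$, define $i(x)\in[j,J)$ by
\[
RM^{i(x)}\le\min\{L,\dist(x,\mathcal X_0)\}<RM^{i(x)+1}.
\]
Let $y(x)$ be a nearest point to $x$ in the grid $c'M^{i(x)}\Z^N$. The constant $c'$ is so small that, with $(i,y)=(i(x),y(x))$, we have $|x-y|\le M^i$ and $\Cov(\phi_i^1(x),\phi_i^1(y))\ge cM^{2iH}$. Let $\mathcal W$ be the set of all pairs $(i,y)$ obtained in this way. A level $i$ with $RM^{i+1}\le L$ contributes at most $C|\mathcal X_0|$ pairs, and the one remaining level contributes at most $Ck^N$. Hence $|\mathcal W|\le Ck^N\log L$.

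Write $\Phi:=B-X_j=Y_j-X_j(0)$. Let $E$ be the intersection of the following symmetric convex events:
\begin{enumerate}
\item[(a)] $\sup_{[0,m]^N}|Y_j|\le L^H$ and $|X_j(0)|\le w^H$;
\item[(b)] $|\Phi(x_0)|\le w^H$ for all $x_0\in\mathcal X$;
\item[(c)] for each $x_0\in\mathcal X$, the event $\|Y_j(x_0+\cdot)-Y_j(x_0)\|_w\le K_0$;
\item[(d)] for each $x_0\in\mathcal X_0$ and $i\in[j,J)$, the event that $|Y_j(x)-Y_j(x_0)|\le K_0M^{iH}$ whenever $|x-x_0|\le RM^{i+1}$;
\item[(e)] for each $(i,y)\in\mathcal W$, the event that $|X_j(x)|\le K_0M^{iH}$ at the outer sites with $(i(x),y(x))=(i,y)$.
\end{enumerate}
By Jensen's inequality, the expected suprema in (d) and (e) can only increase if $Y_j$ is replaced by $B$ and $X_j$ by $X_i$. By scaling, (P3) and Markov's inequality, we can therefore fix $K_0$ so that each event in (c)--(e) has probability at least $1/2$. By \eqref{eq:ball}, the event (a) has probability at least $e^{-Ck^N}$. For (b), write
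\[
\Phi(x_0)=(X_{J-1}-X_j)(x_0)+\big[Y_{J-1}(x_0)-X_{J-1}(0)\big].
\]
With probability at least $e^{-Ck^N}$, all the brackets have norm at most $2L^H$. By (P2), the first terms are independent of each other and of the brackets, and their variances are of order $L^{2H}$. So (b) has probability at least $e^{-Ck^N}(c(w/L)^b)^{|\mathcal X|}$. The Gaussian correlation inequality now gives
\begin{equation}\label{eq:PE}
\bP(E)\ge\exp(-Ck^N\log L).
\end{equation}
On $E$ we have $|B(x)|\le CM^{i(x)H}$ at every outer site. This follows from (a), (b), (d) and (e) if $\dist(x,\mathcal X_0)<L$, and from (a) and (e) otherwise.

\step{III}
We push the field away from zero at the outer sites. Put
\[
\mathcal L:=K_1\sum_{(i,y)\in\mathcal W}M^{-iH}\phi_i^1(y),\qquad U(x):=\Cov(B^1(x),\mathcal L).
\]
By (P1) and (P2), $\Var\mathcal L\le CK_1^2|\mathcal W|$. If $(i,y)\in\mathcal W$, then $y$ is at distance at least $M^i$ from the origin and from the box sites. Therefore $U$ vanishes at the box sites. Since covariances are nonnegative, $U(x)\ge cK_1M^{i(x)H}$ at the outer sites. Fix the constant $K_1$ so large that, on $E$, the field $\tilde B:=B+(U,0,\dots,0)$ has no contact at an outer site.

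Let $\Pi$ be the contribution of the box sites to $\Psi_m(B)$, and let $e^{\mathcal M}$ be the contribution of the buffer sites to $\Psi_m(\tilde B)$. By the Cameron--Martin formula,
\[
Z_m=\bE\big[\Psi_m(\tilde B)e^{-\mathcal L-\frac12\Var\mathcal L}\big]
\ge e^{-\frac12\Var\mathcal L}\,\bE\big[\one_E\Pi e^{\mathcal M-\mathcal L}\big].
\]
Let $\bQ$ be the probability with density proportional to $\one_E\Pi$. It is invariant under $W\mapsto-W$, so $\bQ[\mathcal L]=0$. By Jensen's inequality,
\begin{equation}\label{eq:glue}
\log Z_m\ge\log\bE[\one_E\Pi]+\bQ[\mathcal M]-Ck^N\log L.
\end{equation}
Both $E$ and $\Phi$ are determined by $Y_j$ and by the values of $X_j$ at the origin and the outer sites. By (P2), the restrictions of $X_j$ to the boxes are independent of these data and of each other. On $E$ we have $\|\Phi(x_0+\cdot)\|_w\le C$ for $x_0\in\mathcal X$. Since $\Psi_n$ is even and $x_0$ is favorable, \eqref{eq:even} yields
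\begin{equation}\label{eq:boxes}
\bE[\one_E\Pi]\ge\bP(E)\big(ce^{fn^N/2}\big)^{|\mathcal X|}.
\end{equation}

\step{IV}
It remains to bound the buffer term. For a buffer site $x$, let $r_x\in[1,Cw]$ be its distance to the set formed by the origin, the box sites and the outer sites. The density of $\bQ$ depends only on $Y_j$ and on the values of $X_j$ on this set. By \eqref{eq:LND}, $\bQ(|\tilde B(x)|\le1)\le Cr_x^{-b}$, and so
\[
\bQ[\mathcal M]\ge-C\sum_{x\text{ buffer}}(\beta|\omega_x|+\beta^2+|h|)\,r_x^{-b}.
\]
Around each point of $\mathcal X_0$, at most $Crw^{N-1}$ buffer sites have $r_x\le r$. Hence $\sum_xr_x^{-b}\le k^No(n^N)$, where $o(n^N)$ refers to $n\to\infty$ with $q$ fixed and is uniform in $m$ and $\omega$. The set $\mathcal X$ depends only on the disorder in the boxes of the candidates. By the choice of $w'$, these boxes contain no buffer site. Thus $\E\,\bQ[\mathcal M]\ge-k^No(n^N)$.

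Combining this with \eqref{eq:logL}--\eqref{eq:boxes}, we obtain
\[
\E\log Z_m(\beta,h)\ge k^Nn^N\big(f/4-C\Delta^2/\beta^2-o(1)\big).
\]
If $f>4C\Delta^2/\beta^2$, fix $n$ so large that the last factor is positive and let $m\to\infty$. This proves (A2).

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}
By (A1), $h_c(\beta)\le C\ell^{-a}$ whenever $\beta^2R_{2b}(\ell)\le c_2$. We have $R_{2b}(\ell)\le C\ell^{2a-N}$ if $\alpha>1/2$, and $R_{2b}(\ell)\le1+\log\ell$ if $\alpha=1/2$. This gives both upper bounds. By the monotonicity in Lemma \ref{lem:replica}, $h_c$ is nondecreasing. It therefore suffices to prove the lower bounds for small $\beta$. From now on $N+2H<3$.

Let $\ell=M^{j_0}$ with $j_0\ge1$. Let $n$ be large, and define $J$ by $M^{J-1}<n\le M^J$. In this section we write $\phi_J$ for $\phi_J+Y_J$, and for $z\in\R^d$ we put
\[
B^z:=z+\sum_{j\le J}\phi_j.
\]
For $j_0\le j\le J$, let $\mathcal Q_j$ be the family of cubes $Q=x_Q+(0,M^j]^N$, $x_Q\in M^j\Z^N$, which meet $\Lambda_n$. These cubes form a tree under inclusion, whose root is the only cube of $\mathcal Q_J$. A cube is \emph{inner} if it is not the root and is contained in $(0,n]^N$. At most $Cr_n$ cubes are not inner, where $r_n:=n^{N-1}\log n$.

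A family $\mathcal G$ of nonempty subsets of $\Lambda_\ell$ is called \emph{$(K,p)$-likely} if $\bP(A^y\in\mathcal G)\ge p$ for every $y\in C^1([0,\ell]^N;\R^d)$ such that
\begin{equation}\label{eq:adm}
|y|\le K\ell^H,\qquad|\nabla y|\le K\ell^{H-1}.
\end{equation}
Given $\mathcal G$, let $I$ be the set of inner cubes $Q\in\mathcal Q_{j_0}$ for which $\{x\in\Lambda_\ell:|B^z(x_Q+x)|\le1\}\in\mathcal G$. Let $\tau(I)$ be the number of cubes of the tree that contain a member of $I$. Let $\mathcal N$ be the number of contacts of $B^z$ in $\Lambda_n$.

\begin{Proposition}\label{prop:tree}
There exist $K_*>0$ and $\ep\in(0,1]$, depending only on $N,d,H$, with the following property. If $0<p\le1/2$ and $\mathcal G$ is $(K_*,p)$-likely, then for all large $n$ and all $z\in\R^d$,
\[
\bE\Big[\exp\big(\ep p\ell^{-a}\mathcal N+\ep\tau(I)\big)\,p^{|I|}\Big]\le e^{r_n}.
\]
\end{Proposition}

This reduces the lower bound on $h_c$ to a testing problem in a single block.

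\begin{Proposition}\label{prop:test}
There exists $C_*>1$, depending only on $N,d,H$, with the following property. Let $0<p\le1/2$ and $\eta:=p^{C_*}$. Suppose that a Borel set $\mathcal D\subset\R^{\Lambda_\ell}$ satisfies $\Pb(\omega\in\mathcal D)\le\eta$, and that
\[
\mathcal G:=\{A\subset\Lambda_\ell:\Pb(\omega+\beta\one_A\notin\mathcal D)\le\eta\}
\]
is $(K_*,p)$-likely. Then $h_c(\beta)\ge\frac\ep2p\ell^{-a}$.
\end{Proposition}

Here $\emptyset\notin\mathcal G$ automatically, because $\eta<1/2$.

\subsection{Proof of Proposition \ref{prop:tree}}
Let $\bQ$ be any probability on $\sigma(\phi_j,\,j\le J)$ whose density with respect to $\bP$ is bounded above and away from zero. Let $\mathcal E$ be its relative entropy, and put $\mathcal R:=\mathcal E+r_n$. We will prove that
\begin{equation}\label{eq:goal}
\bQ\big[p\ell^{-a}\mathcal N+\tau(I)\big]\le C\big(\log(1/p)\,\bQ[|I|]+\mathcal R\big),
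\end{equation}
with $C\ge1$ independent of $\bQ,z,j_0,p$ and $\mathcal G$. To deduce the proposition, take $\ep=1/C$, write the variable inside its expectation as $e^\Xi$, and let $\bQ$ have density proportional to $e^\Xi$. Then $\log\bE e^\Xi=\bQ[\Xi]-\mathcal E\le r_n$.

\step{I}
We start with an entropy inequality. Let $\mathcal F_j:=\sigma(\phi_i,\,j<i\le J)$, let $\rho_j$ be the density of $\bQ$ on $\mathcal F_j$, and put $e_j:=\bQ[\log(\rho_{j-1}/\rho_j)]$. Then $e_j\ge0$ and $\sum_{j\le J}e_j=\mathcal E$. Let $j_0\le j\le J$ and $-\infty\le i<j$. For $Q\in\mathcal Q_j$, let $\zeta_Q$ be determined by $\mathcal F_j$ and by the restrictions to $Q$ of the fields $\phi_l$, $i<l\le j$. Assume that $\zeta_Q$ is bounded below and that $\bE[e^{\zeta_Q}\mid\mathcal F_j]$ is bounded. Then
\begin{equation}\label{eq:ent}
\bQ\Big[\sum_Q\zeta_Q\Big]\le\bQ\Big[\sum_Q\log\bE[e^{\zeta_Q}\mid\mathcal F_j]\Big]+2^N\sum_{i<l\le j}e_l.
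\end{equation}
To see this, divide $\mathcal Q_j$ into $2^N$ classes according to the parities of the coordinates of $M^{-j}x_Q$. Let $\Xi'$ be the sum of $\zeta_Q-\log\bE[e^{\zeta_Q}\mid\mathcal F_j]$ over one class. By (P2), or trivially if $j=J$, we have $\bE[e^{\Xi'}\mid\mathcal F_j]=1$. By Jensen's inequality,
\[
\bQ[\Xi'-\log(\rho_i/\rho_j)]\le\log\bE[e^{\Xi'}\rho_j]=0.
\]
Summing over the classes gives \eqref{eq:ent}.

\step{II}
We classify the cubes. Put $\Phi_j:=z+\sum_{j<i\le J}\phi_i$. For $Q\in\mathcal Q_j$ and $y\in[0,1]^N$, define
\[
f_Q(y):=M^{-jH}\Phi_j(x_Q+M^jy),\qquad g_Q(y):=M^{-jH}\phi_j(x_Q+M^jy).
\]
For a function $f$ on $[0,1]^N$, write
\begin{equation}\label{eq:DG}
D(f):=\min|f|,\qquad G(f):=\sup|\nabla f|+\sup|\nabla^2f|.
\end{equation}
Set $D_Q:=D(f_Q)$, $G_Q:=G(f_Q)$ and $\xi_Q:=\sup|g_Q|+G(g_Q)$. The first two are $\mathcal F_j$-measurable. The third is independent of $\mathcal F_j$ under $\bP$, and by (P3) there is $\kappa>0$ with $\bE e^{2\kappa\xi_Q^2}\le C$. Fix $K\ge4$ so large that, for all $t\ge K$,
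\begin{equation}\label{eq:K}
M^Ne^{-2t}\le\tfrac14e^{-t},\qquad
\kappa^{-1}\bE\big[e^{\kappa\xi_Q^2};\,\xi_Q>t/4\big]\le\tfrac14M^{-N}e^{-t}.
\end{equation}
Call $Q$ \emph{near} if $D_Q\le G_Q+K$, and \emph{far} otherwise. A far cube with $\xi_Q>D_Q/4$ is a \emph{jump}. For a jump, $\xi_Q>1$ and $G_Q<4\xi_Q$. With sums over $\mathcal Q_j$, define
\[
A_j:=\bQ\Big[\sum_{\rm near}1\Big],\quad
U_j:=\bQ\Big[\sum_{\rm far}e^{-D_Q}\Big],\quad
V_j:=\bQ\Big[\sum_{\rm near}G_Q^2\Big],\quad
S_j:=\bQ\Big[\sum_{\rm jumps}\xi_Q^2\Big].
\]
Apply \eqref{eq:ent} with $i=j-1$ to $\kappa\xi_Q^2\one_{\{Q\text{ is a jump}\}}$ and to $\kappa\xi_Q^2\one_{\{Q\text{ is near}\}}$. Using \eqref{eq:K}, we get
\[
S_j\le\tfrac14M^{-N}U_j+Ce_j,\qquad\bQ\Big[\sum_{\rm near}\xi_Q^2\Big]\le C(A_j+e_j).
\]
The functions $f_{Q'}$ of the children $Q'$ of $Q$ are obtained from $f_Q+g_Q$ by the rescaling of Lemma \ref{lem:zoom}. By part (a) of that lemma, the children of a far cube which is not a jump are far, with $D_{Q'}\ge2D_Q$. Using part (b) for the other cubes, we find for $j>j_0$,
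\begin{align*}
U_{j-1}&\le\tfrac14U_j+M^N(A_j+S_j)\le\tfrac12U_j+C(A_j+e_j),\\
V_{j-1}&\le\tfrac12V_j+C(A_j+S_j+e_j).
\end{align*}
Also $U_J\le1$ and $V_J=0$. Put $T_i:=\sum_{j=i}^JA_j$. Summing these inequalities gives
\begin{equation}\label{eq:USV}
\sum_{j=i}^J(U_j+S_j+V_j)\le C_1(T_i+\mathcal R),\qquad j_0\le i\le J.
\end{equation}

\step{III}
We show that near cubes multiply. For $\Theta>0$, call a cube \emph{$\Theta$-regular} if it is inner and near and $G_Q\le\Theta$. Let $A_j^\Theta$ be the $\bQ$-expectation of the number of such cubes in $\mathcal Q_j$. By \eqref{eq:USV},
\begin{equation}\label{eq:steep}
\sum_{j=i}^J(A_j-A_j^\Theta)\le C_1\Theta^{-2}(T_i+\mathcal R)+Cr_n.
\end{equation}
On a $\Theta$-regular cube, $|f_Q|$ and $|\nabla f_Q|$ are at most $K+(1+\sqrt N)\Theta$.

Let $Q\in\mathcal Q_j$ be $\Theta$-regular and $1\le m\le j-j_0$. Let $x$ be the center of one of its $M^{mN}$ descendants in $\mathcal Q_{j-m}$. The vector $\Phi_{j-m}(x)-\Phi_j(x)$ is centered Gaussian, independent of $\mathcal F_j$, with variance of order $M^{2jH}$. Therefore
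\[
\bP\big(|\Phi_{j-m}(x)|\le M^{(j-m)H}\mid\mathcal F_j\big)\ge2c_\Theta M^{-mb},
\]
where $c_\Theta>0$ does not depend on $m$. On this event the descendant is near. So the number $\nu_Q$ of near descendants of $Q$ in $\mathcal Q_{j-m}$ has conditional mean at least $2c_\Theta M^{ma}$. Apply \eqref{eq:ent} to $\zeta_Q=-M^{-mN}\nu_Q\one_{\{Q\text{ is }\Theta\text{-regular}\}}$, and use $e^{-t}\le1-t/2$ on $[0,1]$. This gives
\begin{equation}\label{eq:branch}
c_\Theta M^{ma}A_j^\Theta\le A_{j-m}+2^NM^{mN}\sum_{j-m<l\le j}e_l.
\end{equation}

Take $\Theta^2=4C_1$, and then fix $m_0$ with $c_\Theta M^{m_0a}\ge4$. By \eqref{eq:steep} and \eqref{eq:branch}, $T_{i+m_0}\le\frac14T_{i+m_0}+\frac14T_i+C\mathcal R$, that is,
\begin{equation}\label{eq:decay}
T_{i+m_0}\le\tfrac13T_i+C\mathcal R,\qquad j_0\le i\le J-m_0.
\end{equation}
Using also \eqref{eq:branch} with $m=j-j_0$ at the levels $j_0<j<j_0+m_0$, we get in the same way $T_{j_0}\le\frac12T_{j_0}+C(A_{j_0}+\mathcal R)$. Thus $T_{j_0}\le C_2(A_{j_0}+\mathcal R)$. Now apply \eqref{eq:steep} with $\Theta_*^2:=2C_1C_2$ to obtain
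\[
T_{j_0}\le C(A_{j_0}^{\Theta_*}+\mathcal R).
\]
We define $K_*:=K+(1+\sqrt N)\Theta_*$. Since $B^z=X_{j_0}+\Phi_{j_0}$, a $\Theta_*$-regular cube of $\mathcal Q_{j_0}$ belongs to $I$ with probability at least $p$ given $\mathcal F_{j_0}$. By \eqref{eq:ent} with $i=-\infty$ and $\zeta_Q=-\one_{\{Q\in I\}}$, we have $\frac p2A_{j_0}^{\Theta_*}\le\bQ[|I|]+2^N\mathcal E$. Hence
\begin{equation}\label{eq:bottom}
pT_{j_0}\le C(\bQ[|I|]+\mathcal R).
\end{equation}

\step{IV}
We bound $\mathcal N$ and $\tau(I)$. For $Q\in\mathcal Q_j$ with $j<J$, put $\xi_Q':=1+M^{-jH}\sup_Q|X_j|$. If $Q$ contains a contact, then $\xi_Q'\ge D_Q$. Let $\mathcal N_Q$ be the number of contacts in $Q\in\mathcal Q_{j_0}$, and take $\zeta_Q=\frac12c_1\ell^{-a}\mathcal N_Q$. By \eqref{eq:expA}, (P3) and the Cauchy--Schwarz inequality,
\[
\log\bE[e^{\zeta_Q}\mid\mathcal F_{j_0}]\le\bE[e^{\zeta_Q};\,\xi_Q'\ge D_Q\mid\mathcal F_{j_0}]\le Ce^{-D_Q}.
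\]
By \eqref{eq:ent} and \eqref{eq:USV},
\begin{equation}\label{eq:N}
\ell^{-a}\bQ[\mathcal N]\le C(A_{j_0}+U_{j_0}+\mathcal E)\le C(T_{j_0}+\mathcal R).
\end{equation}

Next let $i:=j_0+m_0\lceil\log_3(1/p)\rceil$, and assume that $n$ is so large that $i<J$. The levels below $i$ contribute at most $(i-j_0)|I|$ to $\tau(I)$. Let $Q$ be a far cube of level at least $i$ which is counted in $\tau(I)$. It contains a contact. Descend from $Q$ towards this contact, and stop at the first jump or at level $i$, whichever comes first. Suppose that we stop at $Q'$ after $s\ge0$ generations. By Lemma \ref{lem:zoom}(a), $Q'$ is far and $D_{Q'}\ge2^sK$. So a given $Q'$ is reached from at most $D_{Q'}$ cubes $Q$. If $Q'$ is a jump, then $D_{Q'}\le4\xi_{Q'}^2$. Otherwise $Q'\in\mathcal Q_i$ and $D_{Q'}\le\xi'_{Q'}$. Consequently,
\[
\bQ[\tau(I)]\le(i-j_0)\bQ[|I|]+T_i+4\sum_{j=i}^JS_j
+\bQ\Big[\sum_{Q\in\mathcal Q_i\text{ far}}\xi_Q'\one_{\{\xi_Q'\ge D_Q\}}\Big].
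\]
By \eqref{eq:ent} and (P3), the last term is at most $C(U_i+\mathcal E)$. By \eqref{eq:decay}, $T_i\le pT_{j_0}+C\mathcal R$. Together with \eqref{eq:USV}, this gives
\[
\bQ[\tau(I)]\le C\big(\log(1/p)\,\bQ[|I|]+pT_{j_0}+\mathcal R\big).
\]
This bound, \eqref{eq:N} and \eqref{eq:bottom} prove \eqref{eq:goal}.

\subsection{Proof of Proposition \ref{prop:test}}
Let $h:=\frac\ep2p\ell^{-a}$. Let $\mathcal B(\omega)$ be the set of inner cubes $Q\in\mathcal Q_{j_0}$ with $(\omega_{x_Q+x})_{x\in\Lambda_\ell}\in\mathcal D$. With $\lambda:=(M^N+2)\log2$, define
\[
\Sigma(\omega):=\sum_{I'}e^{-\lambda\tau(I')}\eta^{-|I'\cap\mathcal B|},
\]
where $I'$ runs over all sets of inner cubes of $\mathcal Q_{j_0}$. Such a set is determined by the subtree of cubes containing its members. Listing the children of each vertex in breadth-first order, we see that at most $2^{M^Nt}$ sets have $\tau(I')=t$. Also $\E\,\eta^{-|I'\cap\mathcal B|}\le2^{|I'|}\le2^{\tau(I')}$. Hence $\E\Sigma\le2$.

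Put $\theta:=\ep/(2\lambda)<1$ and $C_*:=3/(2\theta)$. Keeping only one term of $\Sigma$, we have
\begin{equation}\label{eq:one}
1\le\Sigma^\theta e^{\ep\tau(I)/2}\eta^{\theta|I\cap\mathcal B|}.
\end{equation}
Given the field, $e^{-h\mathcal N}\Psi_n(B^z)$ is the $\Pb$-density of the shift that adds $\beta$ to $\omega_x$ at every contact. After this shift the cubes of $I$ belong to $\mathcal B$ independently, each with probability at least $1-\eta$. Since $\eta+\eta^\theta\le2p^{3/2}\le p^{1/2}$,
\begin{equation}\label{eq:tilt}
\E\big[\Psi_n(B^z)\eta^{\theta|I\cap\mathcal B|}\big]\le e^{h\mathcal N}p^{|I|/2}.
\end{equation}

It remains to pass from $B^z$ to $B$. Put $\zeta:=\sum_{j=1}^J\phi_j(0)$, so that $B=B^0-\zeta-X_0(0)$. By (P2), $X_0(0)$ is independent of $\zeta$ and of the restriction of $B^0$ to $\Lambda_n$. If $\gamma$ is its density, then
\[
Z_n=\int_{\R^d}\bE[\gamma(z+\zeta)\Psi_n(B^z)]\,dz.
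\]
Inserting \eqref{eq:one} in the expectation, we get $Z_n\le\Sigma^\theta Z_n'$. By \eqref{eq:tilt}, the Cauchy--Schwarz inequality and Proposition \ref{prop:tree},
\[
\E Z_n'\le e^{r_n/2}\int_{\R^d}\big(\bE\gamma(z+\zeta)^2\big)^{1/2}dz\le Cn^{b/2}e^{r_n/2}.
\]
In the last step we used that $\gamma$ is bounded and that $z\mapsto\bE\gamma(z+\zeta)$ is the centered Gaussian density with variance $\sigma^2M^{2JH}$. By Jensen's inequality, $\E\log Z_n\le\theta\log2+\log\E Z_n'=o(n^N)$. Thus $\oF(\beta,h)=0$.

\subsection{The case $\alpha>1/2$}
Let $y$ satisfy \eqref{eq:adm} with $K=K_*$. Then $\bE|A^y|\ge c\ell^a$, while $\bE|A^y|^2\le C\ell^{2a}$ by \eqref{eq:expA}. By the Paley--Zygmund inequality, there are constants $c_3>0$ and $p\in(0,1/2]$ such that $\bP(|A^y|\ge c_3\ell^a)\ge p$. Choose $t>0$ with $e^{-t^2/2}=p^{C_*}$, and let
\[
\mathcal D:=\Big\{\sum_{x\in\Lambda_\ell}\omega_x\ge t\ell^{N/2}\Big\}.
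\]
The hypotheses of Proposition \ref{prop:test} hold as soon as $c_3\beta\ell^a\ge2t\ell^{N/2}$. Since $a>N/2$, for $\beta\le1$ this is satisfied by some $\ell=M^{j_0}\le C\beta^{-2/(2a-N)}$. Hence $h_c(\beta)\ge c\beta^{2a/(2a-N)}=c\beta^{2\alpha/(2\alpha-1)}$.

\subsection{The case $\alpha=1/2$}\label{ss:marg}
Here $a=b=N/2$, $N\le2$ and $H\le1/2$. Let $\nu$ be a large constant, to be fixed at the end, and let $\beta$ be small depending on $\nu$. The constants $c,C$ below depend on neither. Put
\[
k:=\lceil\log(1/\beta)\rceil,\qquad r:=\lceil e^{\nu/\beta^2}\rceil,
\]
and let $\ell=M^{j_0}$ be the smallest power of $M$ with $\ell\ge r^8$.

A \emph{chain} is a sequence $\bx=(x_0,\dots,x_k)$ with $x_0\in\Lambda_{\lfloor\ell/2\rfloor}$ and $x_i-x_{i-1}\in\Lambda_r$ for $1\le i\le k$. It lies in $\Lambda_\ell$, and it is determined by its set of points, with which we identify it. Define
\[
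u(\bx):=\prod_{i=1}^k|x_i-x_{i-1}|^{-N/2},\qquad
P(\omega):=\sum_{\bx}u(\bx)\prod_{i=0}^k\omega_{x_i},\qquad
\varrho:=\sum_{x\in\Lambda_r}|x|^{-N}.
\]
Then $\varrho\ge c\nu\beta^{-2}\ge1$, $\E P=0$, and $\E P^2=\sum_\bx u(\bx)^2=\lfloor\ell/2\rfloor^N\varrho^k$.

Let $y$ satisfy \eqref{eq:adm} with $K=K_*$, and write $A=A^y$. Call two chains \emph{close} if $|x_0-x_0'|_\infty\le3kr$. Lemma \ref{lem:chain} states that
\begin{align}
\bP(\bx\subset A)&\ge c^k\ell^{-N/2}u(\bx),\label{eq:chain1}\\
\sum_{\bx\ne\bx'\text{ close}}u(\bx)u(\bx')\,\bP(\bx\triangle\bx'\subset A)&\le\ell^N.\label{eq:chain2}
\end{align}

\medskip\noindent{\it Estimation of the shifted mean:}
We have $\E P(\omega+\beta\one_A)=\beta^{k+1}P(\one_A)$. By \eqref{eq:chain1},
\[
\bE P(\one_A)\ge c^k\ell^{N/2}\varrho^k.
\]
Two chains which are not close are at distance at least $\frac23|x_0-x_0'|_\infty\ge2r$. Within a chain, the nearest earlier point to $x_i$ is $x_{i-1}$. For such a pair, \eqref{eq:kX} therefore gives
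\[
\bP(\bx\cup\bx'\subset A)\le C^k\ell^{-N/2}|x_0-x_0'|^{-N/2}u(\bx)u(\bx').
\]
These pairs contribute at most $C^k\ell^N\varrho^{2k}$ to $\bE P(\one_A)^2$. Equal chains contribute at most $\ell^N\varrho^k$, and distinct close chains at most $\ell^N$, by \eqref{eq:chain2}. By the Paley--Zygmund inequality, there are constants $c_4>0$ and $C_4\ge2$ such that, with $p:=C_4^{-k}$,
\begin{equation}\label{eq:signal}
\bP\big(\beta^{k+1}P(\one_A)\ge\mu\big)\ge2p,\qquad\mu:=\beta^{k+1}c_4^k\ell^{N/2}\varrho^k.
\end{equation}

\medskip\noindent{\it Estimation of the shifted variance:}
Given $A$, the products $\prod_{x\in\bx}(\omega_x+\beta\one_A(x))$ of two disjoint chains are independent. Two chains which intersect are close, and the covariance of their products is at most $2^{k+1}\one_{\{\bx\triangle\bx'\subset A\}}$, since $\beta\le1$. By \eqref{eq:chain2}, the $\Pb$-variance of $P(\omega+\beta\one_A)$ has $\bP$-expectation at most $2^{k+2}\ell^N\varrho^k$. By Markov's inequality, this variance is at most $2^{k+2}C_4^k\ell^N\varrho^k$ with $\bP$-probability at least $1-p$.

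\medskip
Let $\mathcal D:=\{P(\omega)\ge\mu/2\}$. With $\bP$-probability at least $p$, both this variance bound and the event in \eqref{eq:signal} hold. For such $A$, Chebyshev's inequality bounds both $\Pb(\omega\in\mathcal D)$ and $\Pb(\omega+\beta\one_A\notin\mathcal D)$ by
\[
\frac{C^k\ell^N\varrho^k}{\mu^2}\le\beta^{-2}\Big(\frac C{\beta^2\varrho}\Big)^k\le\Big(\frac{C_5}\nu\Big)^k,
\]
where we used $\beta^{-2}\le e^{2k}$. Choose $\nu:=C_5C_4^{C_*}$, so that the right-hand side equals $p^{C_*}$. Proposition \ref{prop:test} gives $h_c(\beta)\ge\frac\ep2C_4^{-k}\ell^{-N/2}\ge\exp(-C\beta^{-2})$. This completes the proof of Theorem \ref{thm:main2}.

\section{Technical lemmas}\label{sec:tech}
The first lemma converts local nondeterminism into exponential moments. The summation used in its proof is a lattice version of an estimate of Xiao \cite{Xi}.

\begin{Lemma}\label{lem:exp}
Let $\gamma>0$, and let $A$ be a random subset of $\Lambda_n$ such that, for all distinct points,
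\[
\bP(x_1,\dots,x_k\in A)\le\prod_{i=1}^kC_0\dist(x_i,\{0,x_1,\dots,x_{i-1}\})^{-\gamma}.
\]
There is $c_0\in(0,1]$, depending only on $N,\gamma,C_0$, such that $\bE e^{t|A|}\le2\exp((n/\ell)^N)$ whenever $t\ge0$, $\ell\ge1$ and $tR_\gamma(\ell)\le c_0$.
\end{Lemma}

\begin{proof}
Constants here depend on $N,\gamma,C_0$. Write $v=n^N$. We have $R_\gamma(r)\ge cr^{N-\gamma}$, and hence $R_\gamma(sr)\le R_\gamma(r)+s^Nr^{N-\gamma}\le Cs^NR_\gamma(r)$ for $r,s\ge1$. Let $S\subset\Z^N$ have $i\le v$ points, and put $r=(v/i)^{1/N}$. Separating the sites within distance $r$ of $S$ from the others,
\[
\sum_{x\in\Lambda_n\setminus S}\dist(x,S)^{-\gamma}\le CiR_\gamma(r)+vr^{-\gamma}\le CiR_\gamma(r).
\]
Since $t\le1$, we have $e^t-1\le2t$. Expanding $e^{t|A|}=\prod_x(1+(e^t-1)\one_A(x))$, we get
\[
\bE e^{t|A|}\le\sum_{k=0}^v\prod_{i=1}^kCtR_\gamma\big((v/i)^{1/N}\big).
\]
Put $k_0:=(n/\ell)^N$. If $c_0$ is small, the $i$-th factor is at most $\frac12\max\{1,k_0/i\}$. So the $k$-th term is at most $2^{-k}e^{k_0}$.
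\end{proof}

The next lemma is the replica coupling bound of Toninelli \cite{To}. We recall the proof, which does not depend on the reference measure.

\begin{Lemma}\label{lem:replica}
Let $\mu$ be a probability on $\{0,1\}^{\Lambda_n}$, and put $\mathcal O:=\sum_x\delta_x\delta_x'$. The quantity
$\E\log\mu[\exp\sum_x(\beta\omega_x-\beta^2/2)\delta_x]$
is nonincreasing in $\beta\ge0$ and is at least $-\frac{e-1}2\log\mu^{\otimes2}[e^{2\beta^2\mathcal O}]$.
\end{Lemma}

\begin{proof}
Define
\[
\Gamma(t,\lambda):=\tfrac12\E\log\mu^{\otimes2}\Big[\exp\Big(\sum_x(\sqrt t\beta\omega_x-t\beta^2/2)(\delta_x+\delta_x')+\lambda\beta^2\mathcal O\Big)\Big],
\]
and let $\langle\cdot\rangle$ be the associated Gibbs average. The quantity in the statement is $g(1)$, where $g(t):=\Gamma(t,0)$. Gaussian integration by parts gives
\[
\partial_t\Gamma=\frac{\beta^2}2\E\langle\mathcal O\rangle-\frac{\beta^2}4\sum_x\E\langle\delta_x+\delta_x'\rangle^2,\qquad
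\partial_\lambda\Gamma=\frac{\beta^2}2\E\langle\mathcal O\rangle.
\]
At $\lambda=0$ the replicas are independent, so $g'(t)=-\partial_\lambda\Gamma(t,0)\le0$. This is the monotonicity. Moreover $\partial_t\Gamma\le\partial_\lambda\Gamma$, so $\Gamma(t,1)\le\Gamma(0,2)$ for $t\le1$. By convexity in $\lambda$, $-g'(t)\le\Gamma(0,2)-g(t)$. Since $g(0)=0$, integration gives $-g(1)\le(e-1)\Gamma(0,2)$.
\end{proof}

The following two lemmas are used in the proof of (A2). For $v\in\R^{\Lambda_w}$ and a real function $\varphi$, write $v\cdot\varphi:=\sum_xv_x\varphi(x)$. Let $\|\cdot\|_2$ be the norm of $L^2(\bP)$.

\begin{Lemma}\label{lem:CM}
Let $w=M^j$ with $j\ge0$. For every smooth real function $y$ and every $v\in\R^{\Lambda_w}$,
\begin{equation}\label{eq:CM}
|v\cdot y|\le C\|y\|_w\,\|v\cdot X_j^1\|_2.
\end{equation}
Consequently, if $y$ is smooth and $\R^d$-valued and $\Psi\ge0$ is an even function on $(\R^d)^{\Lambda_w}$, then
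\begin{equation}\label{eq:even}
\bE\Psi(X_j+y)\ge\exp(-C\|y\|_w^2)\,\bE\Psi(X_j).
\end{equation}
\end{Lemma}

\begin{proof}
By scaling, it suffices to prove \eqref{eq:CM} for $j=0$ and a finitely supported signed measure $v$ on $[0,1]^N$. Extend $y$ from this cube to a function supported in $[-1,2]^N$ with $C^{N+1}$ norm at most $C\|y\|_1$. Since $\hat\psi(0)>0$, the spectral density of $X_0^1$ is
\[
c\int_0^1r^{N+2H-1}|\hat\psi(r\xi)|^2dr\ge c(1+|\xi|)^{-N-2H}.
\]
As $N+2H\le2(N+1)$, we have $\int|\hat y(\xi)|^2(1+|\xi|)^{N+2H}d\xi\le C\|y\|_1^2$. Fourier inversion and the Cauchy--Schwarz inequality give \eqref{eq:CM}.

By \eqref{eq:CM}, the law of $X_j+y$ on $\Lambda_w$ has density $e^{\mathcal L-\frac12\Var\mathcal L}$ with respect to that of $X_j$, where $\mathcal L$ is linear and $\Var\mathcal L\le C\|y\|_w^2$. Since $\Psi$ is even, $e^{\mathcal L}$ may be replaced by $\cosh\mathcal L\ge1$. This proves \eqref{eq:even}.
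\end{proof}

\begin{Lemma}\label{lem:compare}
Let $Z_n^\circ$ and $w$ be as in \eqref{eq:Zcirc}. There is a sequence $\ep_q\to0$ such that, for all $n$ and $q$,
\[
\E\log Z_n^\circ(\beta,h)\ge\E\log Z_n(\beta,h)-C_{\beta,h}\,\ep_qn^N-C\log w.
\]
\end{Lemma}

\begin{proof}
Let $\Sigma_B$ and $\Sigma_X$ be the covariance matrices of $B^1$ and $X_j^1$ on $\Lambda_n$. Put $i:=j-q$ and $i_0:=j-2q$, so that $n\le M^{i_0}$. For $v\in\R^{\Lambda_n}$, \eqref{eq:dec} gives
\[
\|v\cdot B^1\|_2\le\|v\cdot X_i^1\|_2+\sigma M^{iH}|v\cdot1|+\|v\cdot Y_i^1\|_2.
\]
The norm $\|v\cdot X_l^1\|_2$ increases with $l$. Apply \eqref{eq:CM} at level $j$ to the constant function $1$, and at level $i_0$ to $Y_i^1$, and use (P3). We get
\[
\|v\cdot B^1\|_2\le\big(1+CM^{-qH}+CM^{-q(1-H)}\big)\|v\cdot X_j^1\|_2.
\]
Hence $\Sigma_X^{-1}\le(1+\ep_q)\Sigma_B^{-1}$ as quadratic forms, with $\ep_q\to0$.

Next consider the determinant of the covariance of $X_j^1$ on $\Lambda_n\cup\{0\}$. By \eqref{eq:LND}, it is at least $c\det\Sigma_X$. In the coordinates $X_j^1(0)$ and $X_j^1(x)-X_j^1(0)$, it is at most $\sigma^2w^{2H}\det\Sigma_B$, because the covariance of these increments is dominated by $\Sigma_B$. Let $p_B,p_X$ be the densities of $B,X_j$ on $\Lambda_n$, and put $q_B(\varphi):=\sum_{l=1}^d\varphi^l\cdot\Sigma_B^{-1}\varphi^l$. We have shown that
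\[
\log(p_X/p_B)\ge-C\log w-\ep_qq_B.
\]
Let $\mu$ be the probability with density $\Psi_np_B/Z_n$. By Jensen's inequality,
\[
\log(Z_n^\circ/Z_n)=\log\mu[p_X/p_B]\ge-C\log w-\ep_q\,\mu[q_B].
\]
With $\mathcal K:=\sum_{x\in\Lambda_n}(\beta|\omega_x|+\beta^2+|h|)$, we have $\Psi_n/Z_n\le e^{2\mathcal K}$. Therefore
\[
\mu[q_B]\le4\log\mu[e^{q_B/4}]\le8\mathcal K+2dn^N\log2.
\]
It remains to take the expectation in $\omega$.
\end{proof}

The next lemma is deterministic, and it is the source of the condition $N+2H<3$. Recall the notation \eqref{eq:DG}.

\begin{Lemma}\label{lem:zoom}
Suppose that $N+2H<3$. There is an integer $M\ge5$, depending only on $N,d,H$, with the following property. Let $K>0$ and $f,g\in C^2([0,1]^N;\R^d)$. Put $\xi:=\sup|g|+G(g)$ and
\[
f_v(y):=M^H(f+g)\big((v+y)/M\big),\qquad v\in\{0,\dots,M-1\}^N,\quad y\in[0,1]^N.
\]
\begin{enumerate}
\item[(a)] If $D(f)>G(f)+K$ and $\xi\le D(f)/4$, then $D(f_v)>G(f_v)+K$ and $D(f_v)\ge2D(f)$ for every $v$.
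\item[(b)] In all cases,
\[
\sum_{v:\,D(f_v)\le G(f_v)+K}G(f_v)^2\le\tfrac14(G(f)+\xi)^2+CK^2.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $F:=f+g$ and $\Gamma:=G(f)+\xi$, so that $G(F)\le\Gamma$ and $G(f_v)\le M^{H-1}\Gamma$. Assume that $M\ge5$ and $M^H\ge3$. Under the hypotheses of (a),
\[
D(f_v)\ge\tfrac34M^HD(f),\qquad G(f_v)\le\tfrac54M^{H-1}D(f)\le\tfrac14M^HD(f),
\]
and (a) follows.

For (b), let $C'$ denote constants which depend only on $N$ and $d$. Let $v$ appear in the sum, and let $Q_v:=(v+[0,1]^N)/M$. Then $\min_{Q_v}|F|\le\Gamma/M+K$, and so
\[
|F|\le\delta:=(1+\sqrt N)\Gamma/M+K\quad\text{on }Q_v.
\]
Moreover, $G(f_v)\le M^{H-1}(|\nabla F(y)|+C'\Gamma/M)$ for every $y\in Q_v$. Averaging over $y\in Q_v$, we see that the sum in (b) is at most
\[
2M^{N+2H-2}\Big(\int_{\{|F|\le\delta\}}|\nabla F|^2dy+C'\Gamma^2M^{-2}\Big).
\]
Choose a nondecreasing $C^1$ function $\chi$ on $\R$ with $\chi'=1$ on $[-\delta,\delta]$ and $|\chi|\le2\delta$. For each component $F^i$ and each direction $l$, integration by parts over $[0,1]^N$ gives
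\[
\int_{\{|F|\le\delta\}}(\partial_lF^i)^2dy\le\int\partial_l\big(\chi(F^i)\big)\,\partial_lF^i\,dy\le6\delta\Gamma.
\]
So the sum is at most $C'M^{N+2H-3}\Gamma^2+C'M^{N+2H-2}K\Gamma$. Choose $M$ so large that the first term is at most $\Gamma^2/8$. The second is at most $\Gamma^2/8+CK^2$.
\end{proof}

We finish with the estimates on chains used in the marginal case.

\begin{Lemma}\label{lem:chain}
In the setting of Section \ref{ss:marg}, the bounds \eqref{eq:chain1} and \eqref{eq:chain2} hold for all sufficiently small $\beta$, uniformly in $y$.
\end{Lemma}

\begin{proof}
We use that $\ell\ge r^8$, $H\le1/2$, and $k=O(\log\log r)$ as $\beta\to0$.

\medskip\noindent{\it Proof of \eqref{eq:chain1}:}
Let $\Sigma$ be the covariance matrix of $(X_{j_0}^1(x_i))_{0\le i\le k}$, and put $\|v\|:=(v\cdot\Sigma^{-1}v)^{1/2}$. By (P2), $\Sigma\ge\sigma^2\mathrm{Id}$, so $\|v\|\le|v|/\sigma$. Passing to successive increments and using Hadamard's inequality,
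\[
\det\Sigma\le\sigma^2\ell^{2H}\prod_{i=1}^k|x_i-x_{i-1}|^{2H}.
\]
Let $\mathbf e$ be the vector with all entries equal to $1$. By stationarity, the first column of $\Sigma$ equals $\sigma^2\ell^{2H}\mathbf e-s$, where
\[
s_i=\tfrac12\Var\big(X_{j_0}^1(x_i)-X_{j_0}^1(x_0)\big)\le(Ckr)^{2H}.
\]
This column has $\|\cdot\|$-norm $\sigma\ell^H$, and $\|s\|\le\ell^H$ for small $\beta$. Hence $\|\mathbf e\|\le C\ell^{-H}$.

For small $\beta$, \eqref{eq:adm} gives $|y(x_i)-y(x_0)|\le1$. Thus, if $|w_i|\le1$ for all $i$, each of the $d$ components of $(w_i-y(x_i))_i$ has $\|\cdot\|$-norm at most $K_*\ell^H\|\mathbf e\|+C\sqrt k\le C\sqrt k$. The density of $(X_{j_0}(x_i)+y(x_i))_i$ is therefore at least $c^k(\det\Sigma)^{-d/2}$ on the product of the unit balls. Since $Hd=N/2$, this proves \eqref{eq:chain1}.

\medskip\noindent{\it Proof of \eqref{eq:chain2}:}
List the points of $\bx\cup\bx'$ in lexicographic order as $w_1,\dots,w_s$, where $s\le2k+2$. This order is compatible with the order of each chain. The pair $(\bx,\bx')$ is determined by this list together with the pattern recording whether each point belongs to $\bx$, to $\bx'$ or to both. There are at most $C^k$ patterns, and we fix one. Bound $\bP(\bx\triangle\bx'\subset A)$ by \eqref{eq:kX}, in the same order.

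Call a point exceptional if it is $x_0$, or $x_0'$, or the first point of $\bx\triangle\bx'$. Every other point $w_i$ carries two factors, each at most $\dist(w_i,\{w_1,\dots,w_{i-1}\})^{-N/2}$. If it is a common point, one comes from $u(\bx)$ and one from $u(\bx')$. Otherwise, one comes from the weight of its chain and one from \eqref{eq:kX}. The factors carried by the exceptional points are at most $1$.

All the points lie within distance $Ckr$ of each other. Sum successively over $w_s,\dots,w_1$. A point which is not exceptional contributes at most
\[
(2k+2)\sum_{0<|x|\le Ckr}|x|^{-N}\le Ck\log r.
\]
The point $w_1$ is exceptional and has at most $\ell^N$ positions. The other exceptional points, of which there are at most two, have at most $(Ckr)^N$ positions each. Including the factor $\ell^{-N/2}$ from \eqref{eq:kX}, the sum in \eqref{eq:chain2} is at most
\[
\ell^{N/2}(Ckr)^{2N}(Ck\log r)^{2k+2}\le\ell^{N/2}r^{4N}\le\ell^N
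\]
for small $\beta$.
\end{proof}

\end{document}
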